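\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,slashed}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\mbar{\overline{m_h^2}}
\renewcommand{\thesection}{\Roman{section}}
\begin{document}

\begin{center}
{\Large\bf Photon and dilepton signals of the Higgs boson excitations of universal extra dimension at the Large Hadron Collider}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The neutral Higgs excitations of the minimal universal extra dimension model have been regarded as rarely produced and almost invisible. We show that neither holds for the CP-odd state $A_1^0$ at the compactification scales now allowed. We compute its one-loop decay to a photon and the lightest Kaluza-Klein particle, and find that levels $n\geq2$ do not contribute. For $1/R=1.5$--3 TeV and a mass gap of at least 10 GeV, this mode has a branching fraction above 85\% whenever the two-body leptonic channels are closed. Above their threshold, and until the doublet leptons are reached, 41--57\% of the leptonic decays give an electron or muon pair. At $1/R=2$ TeV and $\Lambda R=20$, about 35\% of the excited doublet top quarks decay to $A_1^0$.

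\vskip5pt\noindent
\texttt{Keywords:~~Universal Extra Dimension, Large Hadron Collider, Neutral Higgs}
\end{abstract}

\section{Introduction}

In the minimal Universal Extra Dimension (mUED) model \cite{acd,cms1}, every Standard Model (SM) field lives on an orbifold of radius $R$ and has a tower of Kaluza-Klein (KK) partners. Loop corrections, which depend on a cut-off $\Lambda$, split each level. The lightest KK particle (LKP) is the hypercharge boson $B_1$, and KK-parity makes it stable. The Large Hadron Collider (LHC) now requires $1/R\gtrsim1.7$--1.86 TeV, depending on $\Lambda R$ \cite{flores}. In this range the thermal LKP density is too large, so one needs a non-standard cosmology such as a low reheating temperature \cite{reheat}.

The first level contains the scalars $H_1^\pm$, $A_1^0$ and $h_1$, the only states there whose masses depend on the boundary mass term $\mbar$. Bhattacherjee and Kundu \cite{bk} proposed to look for $H_1^\pm$ in KK top decays, through soft $\tau$ leptons. They found the neutral scalars in only about 0.1\% of KK bottom decays, again with a $\tau$ signal, and warned that the whole sector might escape detection. They had earlier judged that $\mbar$ would probably stay unmeasured \cite{bk0}. Bandyopadhyay, Bhattacherjee and Datta \cite{bbd} added the KK gluon cascades and discussed soft electrons and muons, but restricted their study to $H_1^\pm$. With the masses of \cite{cms1}, the two-body decay on which both studies rely closes near $1/R=1.4$ TeV \cite{bbd,cfs}, below the present limit.

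The decays of $A_1^0$ were surveyed by Cembranos, Feng and Strigari \cite{cfs}, who took the leptonic width to be set by the Yukawa coupling. The loop decay to $B_1\gamma$ is mentioned in \cite{bk,bk0,cfs,cms2}, and \cite{bk} expects the top loop to dominate it, but we know of no calculation of its rate. The nearest calculations are those of a vector decaying to a spinless adjoint and a photon in six dimensions \cite{sixd}, and of the radiative decays of the $n=2$ scalars \cite{cls}.

Here we obtain this amplitude and bound the channels that compete with it. We also show that the small gauge component of $A_1^0$ couples to all leptons about as strongly as the Yukawa interaction couples to the $\tau$. The scalar sector therefore has a signal that needs no $\tau$ identification, on either side of the leptonic threshold. The treatment is analytic. We have not simulated events, and we do not claim a discovery significance.

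Section II derives the couplings and decays of $A_1^0$. Its production and signals are the subject of Section III. Section IV draws the consequences for the other scalars, and Section V concludes.

\section{Scalars and Fermions of mUED}
\subsection{The mUED Higgs Bosons}

Let $M=1/R$. We write the neutral Higgs field as $(v+h+i\chi)/\sqrt2$ and use covariant derivatives of the form $\partial+igV$. The physical CP-odd scalar is
\be
A_1^0=\frac{M\chi_1+m_ZZ_1^5}{\sqrt{M^2+m_Z^2}},
\label{Adef}
\ee
where $Z^5$ is the fifth component of the $Z$ field. The scalar masses are \cite{cms1}
\be
m^2_{h_1,A_1^0,H_1^\pm}=M^2+m^2_{h,Z,W}+\delta m_H^2+\mbar ,
\label{masses}
\ee
with a common loop correction $\delta m_H^2$. As in \cite{bk}, we neglect the mixing of KK levels caused by boundary terms. We also neglect the $B_1$--$W_1^3$ mixing angle, which is of order $10^{-2}$.

Write $m_A$ and $m_B$ for the masses of $A_1^0$ and the LKP, and set $\Delta=m_A-m_B$. Since $\mbar$ is free, so is $\Delta$. The gaps between the LKP and the $n=1$ singlet leptons, doublet leptons and quarks will be called $\delta_R$, $\delta_L$ and $\delta_q$. Our bounds use the following assumptions.
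\begin{itemize}
\item[(i)] $1.5\leq M\leq3$ TeV and $10\leq\Delta\leq100$ GeV, with $A_1^0$ lighter than $W_1$ and the KK quarks.
\item[(ii)] $\delta_R\leq60$ GeV, $\delta_L\geq2\delta_R$ and $\delta_q\geq5\delta_R$. Both KK tops are lighter than $1.25\,m_B$.
\item[(iii)] The KK leptons are lighter than the KK quarks. The down-type singlet quarks are lighter than the doublet quarks of the first two generations.
\end{itemize}

Two one-loop spectra are in use. Spectrum I has the logarithmic boundary terms of \cite{cms1}. Spectrum II has the corrected logarithms and the finite terms of \cite{fkw}. We take $g'^2=0.128$, $g^2=0.42$, $g_s^2=1.04$, $s_W^2=0.231$, $\alpha=1/137$, and $(v,m_t,m_h)=(246,173,125)$ GeV. Both spectra then satisfy (ii) and (iii) for $5\leq\Lambda R\leq50$. Table 1 gives our benchmarks, which lie on opposite sides of the threshold $\Delta=\delta_R$.

\begin{table}[h]
\centering\small
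\begin{tabular}{|c|ccccccccc|}
\hline
&$B_1$&$\ell^{(1)}$&$\ell^{(2)}$&$H_1^\pm$&$A_1^0$&$h_1$&$W_1,Z_1$&$t^{(1)}$&$t^{(2)}$\\
\hline
I&1997.7&2021.9&2059.2&2019.3&2019.7&2021.5&2117&2141&2242\\
II&1997.9&2028.3&2076.8&2046.7&2047.2&2049.0&2160&2276&2359\\
\hline
\end{tabular}
\caption{Masses in GeV for $M=2$ TeV, $\Lambda R=20$ and $\mbar=0$. The superscripts (1) and (2) mark the mostly singlet and mostly doublet $n=1$ fermions.}
\end{table}

\subsection{The mUED Fermions}

A SM fermion $f$ of mass $m$, charge $Q_f$ and isospin $T_3$ comes from a five-dimensional doublet ${\cal Q}$ and a singlet ${\cal U}$. Apart from gauge couplings to vector fields, the terms we need are
\be
{\cal L}_5\supset-\sum_{\psi={\cal Q},{\cal U}}\bar\psi\gamma_5\Big(\partial_y+\frac{2im_Z}{v}g_\psi Z^5\Big)\psi
-\Big[\frac mv(v+h-2iT_3\chi)\,\bar{\cal Q}\,{\cal U}+{\rm h.c.}\Big],
\label{L5}
\ee
with $g_{\cal Q}=g_L=T_3-Q_fs_W^2$ and $g_{\cal U}=g_R=-Q_fs_W^2$. The fields ${\cal Q}_L$, ${\cal U}_R$, $\chi$ and $B_\mu$ have cosine modes, and ${\cal Q}_R$, ${\cal U}_L$ and $Z^5$ have sine modes.

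Call the $n=1$ Dirac fields $Q$ and $U$, and reverse the sign of $U_L$ so that both masses are positive. Integrating over $y$ and using eq.~(\ref{Adef}) gives (compare \cite{buras})
\begin{align}
{\cal L}={}&iA_1^0\big[\bar Q(\kappa_LP_L+\eta P_R)f+\bar U(\kappa_RP_R-\eta P_L)f\big]
-g'\big[Y_L\bar Q\slashed B_1P_Lf+Y_R\bar U\slashed B_1P_Rf\big]\nonumber\\
&-M_Q\bar Q_LQ_R-M_U\bar U_LU_R-m(\bar Q_LU_R-\bar U_LQ_R)+{\rm h.c.}
\label{L4}
\end{align}
Here $Y_L=Q_f-T_3$ and $Y_R=Q_f$. Up to a common factor $(1+m_Z^2/M^2)^{-1/2}\simeq1$,
\be
\eta=\frac{2T_3m}{v},\qquad \kappa_{L,R}=\frac{2m_Z^2}{vM}\,g_{L,R}.
\ee
For the charged singlet leptons we write $\kappa_R=\kappa=m_\kappa/v$, where
\be
m_\kappa=2s_W^2m_Z^2/M=1.92~{\rm GeV}\times(2~{\rm TeV}/M).
\label{mkappa}
\ee
This coupling is the same for all flavours, and $m_\kappa$ is as large as $m_\tau$.

The mass terms are diagonalised by $Q_{L,R}=c\,f^{(2)}_{L,R}\pm s\,f^{(1)}_{L,R}$ and $U_{L,R}=c\,f^{(1)}_{L,R}\mp s\,f^{(2)}_{L,R}$. Here $c^2+s^2=1$ and $sc=m/(M_1+M_2)$, with $M_{1,2}$ the physical masses. Each eigenstate $F$ then couples as
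\be
iA_1^0\bar F(a_LP_L+a_RP_R)f-\bar F\slashed B_1(b_LP_L+b_RP_R)f+{\rm h.c.},
\label{generic}
\ee
with
\be
\begin{array}{c|cccc}
F&a_L&a_R&b_L&b_R\\ \hline
f^{(1)}&-\eta c-\kappa_Ls&\kappa_Rc+\eta s&g'Y_Ls&g'Y_Rc\\
f^{(2)}&\kappa_Lc-\eta s&\eta c-\kappa_Rs&g'Y_Lc&g'Y_Rs
\end{array}
\label{coup}
\ee
As is usual in mUED, we combine tree-level vertices with corrected masses.

\subsection{Radiative Decay of $A_1^0$}

Let $p$ and $k$ be the momenta of the LKP and the photon. CP and electromagnetic gauge invariance allow a single structure,
\be
{\cal M}=C\,\epsilon^{\mu\nu\rho\sigma}\varepsilon^*_\mu(k)\varepsilon^*_\nu(p)k_\rho p_\sigma,
\qquad
\Gamma_\gamma=\frac{|C|^2E_\gamma^3}{4\pi},
\label{width}
\ee
where $E_\gamma=(m_A^2-m_B^2)/2m_A\simeq\Delta$. Only a fermion trace containing $\gamma_5$ can supply the $\epsilon$ tensor, so boson loops do not contribute. By KK-number conservation, the fermions in the triangle belong to levels $n$ and $n+1$.

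{\em All loops with $n\geq1$ vanish.} To see this, put $c_n=\cos(ny/R)$ and $s_n=\sin(ny/R)$. On $0\leq y\leq\pi R$ and for $n\geq1$,
\be
\int c_1c_nc_{n+1}=\int c_1s_ns_{n+1}=\int s_1c_ns_{n+1}=-\int s_1s_nc_{n+1}=\frac{\pi R}4 .
\ee
Use the Dirac modes of eq.~(\ref{L5}) without the sign reversal. The equality of the first two integrals makes the $B_1$ vertex purely vector and the $\chi_1$ vertex purely scalar. The relative sign of the last two cancels the $\gamma_5$ in the $Z^5_1$ vertex. The photon vertex and the real symmetric mass matrices contain no $\gamma_5$ either, so no $\epsilon$ tensor can arise. We are left with loops of one SM fermion $f$ and one $n=1$ fermion $F$.

Let the line that emits the photon have mass $m_1$, and the other line mass $m_2$. With a scalar vertex $\sigma_LP_L+\sigma_RP_R$, the numerator is
\[
{\rm tr}\big[\gamma^\nu(b_LP_L+b_RP_R)(\slashed l+\slashed p+m_1)\gamma^\mu(\slashed l+\slashed p+\slashed k+m_1)(\sigma_LP_L+\sigma_RP_R)(\slashed l+m_2)\big].
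\]
Its $\gamma_5$ part has exactly one mass insertion, and equals
\be
\tfrac12{\rm tr}[\gamma^\nu\gamma^\mu\slashed k\gamma^\rho\gamma_5]
\big[m_2(b_L\sigma_R-b_R\sigma_L)(l+p)_\rho+m_1(b_L\sigma_L-b_R\sigma_R)\,l_\rho\big].
\label{trace}
\ee
This is linear in $l$, so the integral converges and there is no $\gamma_5$ ambiguity. Let $x$ be the Feynman parameter of line 2. Shifting the loop momentum replaces $l+p$ by $xp$ and $l$ by $-(1-x)p$, since terms along $k$ drop out.

If $F$ radiates, $\sigma_{L,R}=ia_{L,R}$. If $f$ radiates, $\sigma_{L,R}=-ia_{R,L}$. In each case let $u$ be the total Feynman parameter of the $F$ lines, and let $z$ divide the parameter of the radiating line between its two propagators. In both cases the bracket in eq.~(\ref{trace}) becomes $i[(1-u)mX_F-uM_FW_F]p_\rho$, where
\be
X_F=b_La_R-b_Ra_L,\qquad W_F=b_La_L-b_Ra_R .
\ee
The denominator is also the same,
\be
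D=(1-u)m^2+uM_F^2-u(1-u)S,\qquad S=m_B^2+z(m_A^2-m_B^2).
\ee
The two measures, $u\,du\,dz$ and $(1-u)\,du\,dz$, add up to $du\,dz$. The loop integral gives $1/(16\pi^2D)$, half the trace gives a factor 2, and the reversed fermion flow gives another factor 2. Hence, up to a phase,
\be
C=\frac e{4\pi^2}\sum_FN_cQ_f\,\big(mX_FJ_F-M_FW_FK_F\big),\qquad
(J_F,K_F)=\int_0^1\!dz\!\int_0^1\!du\,\frac{(1-u,\;u)}{D}.
\label{master}
\ee
This is the complete one-loop amplitude. It depends on $\Lambda$ only through the masses.

As a check, set $M_F=m$, $a_R=-a_L=y$, $b_{L,R}=eQ_f$ and $S=0$. Then $C=2\times N_ce^2Q_f^2y/(4\pi^2m)$. This is the familiar $\pi^0\to\gamma\gamma$ amplitude for the two fermions $(F\pm f)/\sqrt2$.

At fixed $S$ the integrals are elementary. Substituting $w=u/(1-u)$ gives the first relation below, and integrating $\partial_u\ln D$ gives the second:
\be
J+K=\frac{\theta}{mM_F\sinh\theta},\qquad
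2SK=\ln\frac{M_F^2}{m^2}-(M_F^2-m^2-S)(J+K).
\label{closed}
\ee
Here $\cosh\theta=(M_F^2+m^2-S)/2mM_F$, and $\theta$ may be imaginary. For $m=0$ one has $SK=-\ln(1-S/M_F^2)$.

We now insert eq.~(\ref{coup}). We drop the SM fermion masses other than $m_t$, and terms of relative order $v^2/M^2$ in the couplings. Both are percent-level effects. The result is
\be
C=\frac{eg'}{4\pi^2}\left\{\frac{2m_t^2}v\left[\frac23J_1+\frac16J_2+\frac56\,\frac{M_1K_1+M_2K_2}{M_1+M_2}\right]
+\frac{2m_Z^2}{vM}\sum_Fw_FM_FK_F\right\},
\label{Cfinal}
\ee
where the labels 1 and 2 refer to $t^{(1)}$ and $t^{(2)}$. The last sum runs over all charged $n=1$ fermions. Its weights are $N_cQ_fY_Rg_R$ for singlets and $-N_cQ_fY_Lg_L$ for doublets:
\[
\begin{array}{c|ccc}
w_F&\text{lepton}&\text{up}&\text{down}\\ \hline
\text{singlet}&s_W^2&-\frac89s_W^2&\frac19s_W^2\\[2pt]
\text{doublet}&\frac14-\frac12s_W^2&-\frac16+\frac29s_W^2&-\frac1{12}+\frac1{18}s_W^2
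\end{array}
\]
They add up to zero, as anomaly cancellation requires.

{\em For $\Delta\leq\delta_R$ the two terms of eq.~(\ref{Cfinal}) cannot cancel.} At $m=0$, the function $M_FK=\sum_{j\geq1}S^{j-1}/(jM_F^{2j-1})$ decreases with $M_F$. By (iii), every positive weight can be paired with an equal negative weight of a heavier state. The down singlets are paired with part of the doublet quarks of the first two generations, and the leptons with the remaining quarks. The sum is therefore non-negative. Restoring $m_t$ only increases it, because this lowers $K$ for two states of negative weight.

Both $J$ and $K$ decrease with $M_F$ and increase with $S$. If $M_*$ is an upper bound on the KK top masses, it follows that
\be
C\geq C_0=\frac{5eg'}{12\pi^2}\,\frac{m_t}{vM_*}\,\frac{\theta_*}{\sinh\theta_*},\qquad
\cosh\theta_*=\frac{M_*^2+m_t^2-m_B^2}{2m_tM_*}.
\label{C0}
\ee

\subsection{Branching Fractions of $A_1^0$}

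\paragraph{Below the leptonic threshold.}
For $\Delta\leq\delta_R$ the main competitor is the tree-level decay $A_1^0\to B_1f\bar f$. There is no $A_1^0B_1Z$ vertex \cite{cfs}, so it proceeds through a virtual KK fermion or a virtual SM Higgs boson. We work to leading order in $\Delta/M$ and drop $m$ from the kinematics.

Let $n^\mu$ be the velocity of $A_1^0$, and $E_{1,2}$ the energies of $f$ and $\bar f$. Consider a KK fermion with gap $\delta$ that couples to $B_1$ through the projector $P$, and put $\bar P=1-P$. By eq.~(\ref{L4}), its two diagrams sum to
\be
\frac{g'Y}2\,\bar u\,\slashed\varepsilon^*\left\{\kappa_{L,R}P\Big[\frac1{\delta-E_1}-\frac1{\delta-E_2}\Big]
\pm\eta\,\slashed n\Big[\frac{\bar P}{\delta-E_1}-\frac P{\delta-E_2}\Big]\right\}v,
\ee
with the upper sign for the doublet. Each spinor structure, squared, summed over spins and averaged over angles, gives $6E_1E_2$. The phase space gives $\Gamma=(32\pi^3M^2)^{-1}\int dE_1\,E_1E_2\langle|{\cal M}|^2\rangle$. Define
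\[
x=E_1/\Delta,\qquad \bar x=1-x,\qquad d=\delta/\Delta,\qquad \Gamma_0=\frac{g'^2\Delta^3}{64\pi^3M^2}.
\]
KK exchange then contributes, for each flavour,
\be
3N_c\Gamma_0\int_0^1\!dx\,x^2\bar x^2\left\{\sum_{i=L,R}\frac{Y_i^2\kappa_i^2(x-\bar x)^2}{(d_i-x)^2(d_i-\bar x)^2}
+2\eta^2\Big[\frac{Y_R}{d_R-x}+\frac{Y_L}{d_L-\bar x}\Big]^2\right\}.
\label{three}
\ee
By (ii), $d\geq1$, 2 and 5 for singlet leptons, doublet leptons and quarks respectively. In units of $\Gamma_0$ we obtain the following bounds.
\begin{itemize}
\item For a singlet lepton, the $\kappa$ integrand is at most $\kappa^2(x-\bar x)^2$. The three flavours give at most $3\kappa^2$.
\item For the other $\kappa$ terms we use $(d-x)(d-\bar x)\geq d(d-1)$ and $\int x^2\bar x^2(x-\bar x)^2dx=1/210$. Together they give less than $0.02\kappa^2$.
\item The $\eta$ term gives at most $6\eta_\tau^2\int(x+x\bar x/2)^2dx=2.55\eta_\tau^2$ for the $\tau$. For a quark it gives at most $18(5/6)^2\eta_q^2/480<0.03\eta_q^2$.
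\item Higgs exchange with momentum $q$ has $\sum|{\cal M}|^2=2N_cg'^2\eta^2q^2|\vec q\,|^2/(m_h^2-q^2)^2$. Since $q^2|\vec q\,|^2\leq\Delta^4/4$ and $\Delta\leq60$ GeV, it gives at most $0.015N_c\eta^2$.
\end{itemize}
Higgs exchange interferes only with the $\eta$ terms, and we bound the interference by the triangle inequality. The Yukawa contributions then total at most $2.96\eta_\tau^2+0.15(\eta_b^2+\eta_c^2)$, which is below $4\eta_\tau^2$ for $m_b\leq4.2$ GeV and $m_c\leq1.3$ GeV. The full three-body width thus obeys $\Gamma_3\leq4\Gamma_0(\kappa^2+\eta_\tau^2)$.

Both this bound and $\Gamma_\gamma$ scale as $\Delta^3$. Using eq.~(\ref{C0}), we find
\be
\frac{\Gamma_3}{\Gamma_\gamma}\leq\frac{9\pi}{25\alpha}\,\frac{m_\kappa^2+m_\tau^2}{m_t^2}
\left(\frac{M_*\sinh\theta_*}{M\,\theta_*}\right)^2,
\label{ratio}
\ee
which does not involve $\mbar$. Take $M_*=1.25\,m_B$ and $m_B\simeq M$. The right-hand side is 0.136, 0.125, 0.126 and 0.134 at $M=1.5$, 2, 2.5 and 3 TeV, and stays below 0.14 over the whole range.

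The remaining tree-level channel is $A_1^0\to H_1^\pm W^{\mp*}$ \cite{cfs}. By eq.~(\ref{masses}) it releases an energy $\omega=(m_Z^2-m_W^2)/2M\leq0.62$ GeV. The vertex $gMn^\mu$ gives at most $2G_F^2f_\pi^2\omega^3/\pi$ for $H_1^\pm\pi^\mp$, with $f_\pi=130$ MeV, and $2G_F^2\omega^5/15\pi^3$ per lepton flavour. The total is about $5\times10^{-13}$ GeV at $M=1.5$ TeV and falls at least as fast as $M^{-3}$. For $\Delta\geq10$ GeV this is less than 1\% of $\Gamma_\gamma$.

Leaving room for the percent-level approximations, we conclude that at leading order in each channel
\be
{\rm Br}(A_1^0\to B_1\gamma)>85\%\qquad\text{for}\quad10~{\rm GeV}\leq\Delta\leq\delta_R .
\label{result1}
\ee
If higher orders lowered $C$ by 30\%, the bound would still exceed 75\%.

For benchmark I, eq.~(\ref{closed}) at the central value of $S$ gives $(J_1,K_1,J_2,K_2)=(2.48,0.44,1.98,0.36)\times10^{-6}$ GeV$^{-2}$. The two terms of eq.~(\ref{Cfinal}) are $1.55\times10^{-6}$ and $0.11\times10^{-6}$ GeV$^{-1}$. With $E_\gamma=21.9$ GeV, the width is $\Gamma_\gamma=2.3\times10^{-9}$ GeV. The decay is prompt, and its branching fraction is above 96\%.

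\paragraph{Above the leptonic threshold.}
Each open channel in eq.~(\ref{generic}), together with its charge conjugate, has the width
\be
\Gamma=\frac{(a_L^2+a_R^2)(m_A^2-M_F^2)^2}{8\pi m_A^3}\simeq\frac{(\kappa_{L,R}^2+\eta^2)(\Delta-\delta)^2}{2\pi M}.
\ee
These channels dominate once $\Delta-\delta_R$ exceeds a few GeV. The KK lepton then decays to its SM partner and the LKP. Put $\rho=(\Delta-\delta_L)^2/(\Delta-\delta_R)^2$ if $\Delta>\delta_L$, and $\rho=0$ otherwise. For charged leptons $\kappa_L^2=1.36\kappa^2$, and for neutrinos $\kappa_L^2=4.68\kappa^2$. The fraction of these decays that end in $e^+e^-B_1$ or $\mu^+\mu^-B_1$ is therefore
\be
{\cal B}_{e,\mu}=\frac{2m_\kappa^2(1+1.36\rho)}{3m_\kappa^2(1+6.04\rho)+m_\tau^2(1+\rho)} .
\label{result2}
\ee
For $\rho=0$ this is 57\%, 52\% and 41\% at $M=1.5$, 2 and 3 TeV. It decreases with $M$ and with $\rho$. Since $\rho<1$, it exceeds 18\% throughout the range (i). The Yukawa coupling alone would give only $m_\mu^2/m_\tau^2\simeq0.4\%$.

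\section{$A_1^0$ at the LHC}
\subsection{Production}

The neutral scalars were rare in \cite{bk} because they came from the bottom Yukawa coupling. The top Yukawa coupling becomes available once $M_2>m_A+m_t$. For $\Lambda R=20$ and $\mbar=0$ this happens above $M\simeq1.5$ TeV in spectrum I and $1.1$ TeV in spectrum II. Both values lie beyond the range studied in \cite{bk} and below the present limit. For smaller $\Lambda R$ the threshold is higher. KK top decays in non-minimal models are discussed in \cite{dnn}.

Neglecting the mixing, which is a correction of relative order $m_t/M$, the standard two-body widths for a scalar or a vector daughter are
\be
\Gamma_S=\frac{a^2pE}{8\pi M_F},\qquad
\Gamma_V=\frac{b^2p}{8\pi M_F}\Big(3E+\frac{2M_Fp^2}{m_V^2}\Big).
\label{topw}
\ee
Here $E$ and $p$ are the energy and momentum of the SM quark. For both KK tops, $a^2=m_t^2/v^2$ in the $tA_1^0$ and $th_1$ channels. For $t^{(2)}$, $b^2=g^2/2$, $g^2/4$ and $g'^2/36$ in the $bW_1$, $tZ_1$ and $tB_1$ channels. For $t^{(1)}$, $a^2=2m_t^2/v^2$ in $bH_1^+$ and $b^2=4g'^2/9$ in $tB_1$.

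\begin{table}[h]
\centering
\begin{tabular}{|c|cccccc|}
\hline
&$tA_1^0$&$th_1$&$bH_1^+$&$bW_1^+$&$tZ_1$&$tB_1$\\
\hline
$t^{(2)}$, I&37&36&0&25&closed&1\\
$t^{(2)}$, II&35&34&0&24&6&1\\
$t^{(1)}$, I&closed&closed&100&0&closed&closed\\
$t^{(1)}$, II&18&17&53&0&closed&11\\
\hline
\end{tabular}
\caption{Branching fractions in percent for the benchmarks of Table 1.}
\end{table}

Table 2 shows the outcome. The doublet top, which was a background in \cite{bk}, decays to a neutral scalar about 70\% of the time. Its branching fraction to $A_1^0$ is more than two orders of magnitude above the one found there for the KK bottom.

There is a second source that does not involve the third generation. The $W^3_5$ component of $A_1^0$ has size $m_W/M$. The Yang-Mills term $\frac12(F^a_{\mu5})^2$ therefore contains the vertex $igm_WA_1^0(W_1^+\!\cdot W^--W_1^-\!\cdot W^+)$, up to a sign. It gives
\be
\Gamma(W_1^+\to W^+A_1^0)=\frac{g^2p_W(2m_W^2+E_W^2)}{24\pi m_{W_1}^2}.
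\ee
The six leptonic channels of $W_1$ have a total width $g^2E_\ell^2(2+m_{\ell^{(2)}}^2/m_{W_1}^2)/4\pi m_{W_1}$, where $E_\ell$ is the energy of the SM lepton. The branching fraction is then 1.0\% for benchmark I and 0.8\% for benchmark II.

For absolute rates we can give only rough estimates. The 13 TeV heavy-quark pair cross-section is 0.67 fb at a mass of 1.7 TeV and 0.39 fb at 1.8 TeV \cite{cmsxs}. Extrapolating to benchmark I gives about 0.04 fb, or some hundred $t^{(2)}$ pairs in 3 ab$^{-1}$. The total strong KK cross-section is of order 10 fb at similar masses \cite{flores}, and doublet quarks decay mostly to $W_1$. The two sources should thus be of comparable size.

\subsection{Decay and Background}

The signal from $t^{(2)}$ pairs is {\em a top quark, a second $b$ jet, missing energy, and either a photon or an $e^+e^-$ or $\mu^+\mu^-$ pair.} Since the $p_T$ threshold removed most of the $\tau$ signal in \cite{bk}, we must check its effect here. This can be done without knowing the momentum distribution of $A_1^0$.

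A massless daughter of rest-frame energy $E$ is isotropic, because its parent has spin zero. Remove the longitudinal motion of $A_1^0$, which does not affect $p_T$, and let the remaining boost be along the $x$ axis. Let the threshold be $\xi E$ with $\xi<1$.

In half of the decays $k_x>0$ in the rest frame. The boost then raises $p_T$, so the daughter passes with probability at least $\sqrt{1-\xi^2}$. In the other half we use $p_T\geq|k_y|$, where $k_y$ is unchanged by the boost and uniform in $[-E,E]$. For any production kinematics, therefore,
\be
{\rm Prob}(p_T>\xi E)\geq\tfrac12\Big(1-\xi+\sqrt{1-\xi^2}\Big).
\label{acc}
\ee
In benchmark I, at least 71\% of the photons pass a 10 GeV threshold. In benchmark II the leptons have energies of 19 and 30 GeV. Adding their failure probabilities shows that both pass in at least 46\% of the decays.

If $\beta$ is the probability that one $t^{(2)}$ gives the signal, a fraction $1-(1-\beta)^2$ of the pairs do so. This is 59\% for benchmark I and 33\% for benchmark II. After the 10 GeV threshold, at least 44\% and 15\% remain. Rapidity, isolation and identification efficiencies are not included.

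The mUED backgrounds that dominated in \cite{bk} came from $t^{(2)}\to bW_1$ and $b^{(2)}\to bZ_1$. At tree level these chains contain neither a top quark nor a photon. Other cascades can combine a top with a lepton pair from $Z_1$, but the mass spectra of the pairs differ. A chain $X\to\ell F\to\ell\ell B_1$ has the usual endpoint
\be
m_{\ell\ell}^{\max}=\sqrt{(m_X^2-M_F^2)(M_F^2-m_B^2)}\,\big/M_F .
\label{edge}
\ee
In benchmark II this is 48 GeV for $A_1^0$ and 162 GeV for $Z_1$.

The SM processes $t\bar t\gamma$ and $t\bar t\ell^+\ell^-$, photons radiated in KK cascades, and misidentified objects remain as backgrounds. They need a detector-level study. Given the small event numbers, we leave open whether the high-luminosity LHC suffices or a higher energy is required.

\section{$H_1^\pm$ and $h_1$ at the LHC}

The other scalars have no counterpart of eq.~(\ref{mkappa}). The state $h_1$ has no gauge component, and the $W^5$ component of $H_1^\pm$ does not couple to singlet leptons. Their decays to these leptons are thus controlled by the Yukawa coupling, as in \cite{bk,cfs}.\footnote{For this reason we do not reproduce the flavour-universal two-body decay of $H_1^\pm$ reported in \cite{bbd}. None of our results depends on this point.} Below threshold they decay to the LKP through a virtual $Z$ or $W$. We have counted no photons or leptons from either state.

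The $A_1^0$ signal still gives access to them. Once the KK lepton masses are known, the endpoint (\ref{edge}) fixes $\Delta$. In the photon regime, the laboratory energy spectrum before cuts peaks at $E_\gamma$, as it does for any two-body decay of an unpolarised parent to a massless particle \cite{afk}. For known $R$ and $\Lambda$, eq.~(\ref{masses}) then yields $\mbar$ and the other two scalar masses. Moreover, in benchmark II about 19\% of the $t^{(1)}$ pairs contain $H_1^\pm$ on one side and $A_1^0$ on the other, so the lepton pair can also tag charged Higgs events.

\section{Conclusions}

We have derived the full one-loop amplitude for $A_1^0\to B_1\gamma$, eq.~(\ref{master}). It involves only the SM fermions and their first excitations. Below the leptonic threshold this decay dominates, with the bound (\ref{result1}). Above the threshold, the gauge component of $A_1^0$ produces electron and muon pairs at the rate (\ref{result2}). Once $t^{(2)}\to tA_1^0$ is well open, a sizeable fraction of KK top events carries one of these signals, in both published spectra. The search for the excited Higgs sector therefore need not rest on soft $\tau$ leptons.

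Two narrow regions remain difficult. For $\Delta$ near or below 10 GeV the photon is too soft, although $H_1^\pm$ becomes long-lived at still smaller gaps \cite{cfs}. Within a few GeV above the leptonic threshold, only one lepton of the pair is energetic enough to be seen. Elsewhere in the range (i), the widths given here provide the input for a full simulation of signal and background.

\end{document}
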